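\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\intsp}{\operatorname{int}\sigma(T_F)}
\newcommand{\ps}[1]{\langle #1\rangle}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\wind}{wind}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Embedding of Toeplitz operators with arbitrary winding]
{Embedding of Toeplitz operators with arbitrary winding numbers into $C_0$-semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a $C^1$ function on the unit circle whose derivative is Dini continuous and has no zeros. We prove that the Toeplitz operator $T_F$ embeds into a $C_0$-semigroup on $H^p$, $1<p<\infty$, whenever $0$ lies in the unbounded component of the complement of the interior of its spectrum. Fricain, Grivaux, Ostermann and Yakubovich obtained this for smoother symbols with finitely many self-intersections and winding numbers of one sign. We also characterize the curves for which embeddability holds after every smooth change of parameter. Finally, we show that the Dini condition is optimal among conditions on the modulus of continuity of $F'$, and that zeros of $F'$ cannot be allowed, even for $C^\infty$ symbols.
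\end{abstract}

\maketitle

\section{Introduction}

A bounded operator $T$ on a Banach space is called \emph{embeddable} if $T=T_1$ for some strongly continuous semigroup ($C_0$-semigroup) $(T_t)_{t\ge0}$. The problem of recognizing such operators was raised by Eisner, see \cite[Ch.~V]{Ei}. A holomorphic logarithm provides a semigroup when $0$ lies in the unbounded component of the resolvent set. In the other direction, a nonzero kernel or cokernel of finite dimension is an obstruction.

We study this problem for the Toeplitz operators
\[
T_Ff=P_+(Ff),\qquad f\in H^p,\quad 1<p<\infty,
\]
where $P_+$ is the Riesz projection and $F$ is a function on the unit circle $\T$. Fricain, Grivaux, Ostermann and Yakubovich \cite{FGOY} proved that $T_F$ is embeddable if $0$ lies in the unbounded component of $\C\setminus\intsp$, under three hypotheses:
\begin{itemize}
\item[(H1)] $F'$ has no zeros and is H\"older continuous of order $\varepsilon>\max(1/p,1/q)$, where $1/p+1/q=1$;
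\item[(H2)] the curve $F(\T)$ has finitely many self-intersections;
\item[(H3bis)] the winding number $\wind_F$ does not change sign on $\C\setminus F(\T)$.
\end{itemize}
Their proof uses Yakubovich's model \cite{Y91,Y96}, in the $H^p$ form of \cite{FGO}, which represents $T_F$ or its adjoint as multiplication by the variable on a space of holomorphic functions. No such representation exists when the winding number changes sign, since both operators then have eigenvalues. For $p=2$, Section~8 of \cite{FGOY} treats rougher symbols with no sign condition, but it requires $0$ to lie on the boundary of a disk contained in the unbounded component of the resolvent set. Similarity models for certain rational symbols whose curves consist of loops go back to Clark \cite{Cl}.

We remove (H2) and (H3bis), and we weaken (H1) to a condition that does not involve $p$. By a \emph{modulus of continuity} we mean a continuous, increasing, concave function $\omega$ with $\omega(0)=0$. Our only hypothesis is the following.
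\begin{itemize}
\item[(D)] $F\in C^1(\T)$, $F'$ has no zeros, and $|F'(z)-F'(z')|\le\omega(|z-z'|)$ for a modulus of continuity with $\int_0^1\omega(t)\,dt/t<\infty$.
\end{itemize}
In particular, different parts of the curve may coincide along arcs, or touch along Cantor sets of positive length.

\begin{Theorem}\label{A}
Let $F$ satisfy \textup{(D)}. If $0$ lies in the unbounded component of $\C\setminus\intsp$, then $T_F$ is embeddable on $H^p$ for every $1<p<\infty$.
\end{Theorem}

The interior of the spectrum can be replaced by a smaller set,
\[
\Omega_F=\{\lambda\in\C:\ T_F-\lambda\text{ is not injective or does not have dense range}\}.
\]
Under (D) this set is open, and it depends only on the oriented curve (Proposition~\ref{kernels}). Embeddability itself may depend on the parametrization \cite[Sec.~7.2]{FGOY}. The next result identifies the weakest condition on the curve that guarantees it.

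\begin{Theorem}\label{B}
Let $F$ satisfy \textup{(D)} and let $1<p<\infty$. The following are equivalent:
\begin{enumerate}
\item $0$ lies in the unbounded component of $\C\setminus\Omega_F$;
\item $T_{F\circ\varphi}$ is embeddable on $H^p$ for every orientation-preserving $C^\infty$ diffeomorphism $\varphi$ of $\T$;
\item $T_{F\circ\varphi}$ is embeddable on $H^p$ for every $\varphi$ in some $C^\infty$ neighborhood of the identity.
\end{enumerate}
\end{Theorem}

Since $\Omega_F\subseteq\intsp$, Theorem~\ref{A} follows from Theorem~\ref{B}. We also extend the converse for a single symbol obtained in \cite[Sec.~5.2]{FGOY} (Corollary~\ref{single}). We do not classify the exceptional parametrizations that give an embeddable operator although (1) fails; this is done for one family of curves in \cite[Sec.~7.3]{FGOY}.

Neither part of (D) can be dropped from Theorem~\ref{A}.

\begin{Theorem}\label{C}
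\textup{(a)} Let $\omega$ be any modulus of continuity with $\int_0^1\omega(t)\,dt/t=\infty$. There is $F\in C^1(\T)$, with $F'$ zero-free and of modulus of continuity $O(\omega)$, such that $T_F$ is invertible, $0$ lies in the unbounded component of $\C\setminus\intsp$, and $T_F$ has no bounded square root on any $H^p$, $1<p<\infty$.

\textup{(b)} There is $F\in C^\infty(\T)$ such that $\sigma(T_F)$ has empty interior and $T_F$ is not embeddable on any $H^p$, $1<p<\infty$.
\end{Theorem}

We construct the semigroup by integrating a substitute for the resolvent along a cut from $0$ to infinity, which may run inside the essential spectrum. Several ingredients have precedents. Isolating the zeros of $F-\lambda$ near the circle is a basic step in Yakubovich's work \cite{Y91}. Comparing a function of $T_F$ with a Toeplitz operator by means of Hankel operators is an idea of Peller \cite{Pe}. For Laurent polynomials, Golinskii and Kupin \cite{GK} use the Wiener--Hopf formula to estimate the resolvent nontangentially at multiple points. Our converse develops the observation of \cite[Secs.~6 and~7]{FGOY} that the commutant is small when the inverse of $F$ satisfies no holomorphic relation.

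Section~\ref{S2} collects known facts. In Section~\ref{S3} we factor $F-\lambda$ and prove the main estimate. Section~\ref{S4} contains the construction of the semigroup, Section~\ref{S5} the converse, and Section~\ref{S6} the examples of Theorem~\ref{C}.

\section{Reminders and notation}\label{S2}

\subsection{Toeplitz operators and semigroups}
Let $m$ be normalized arc length on $\T$. We pair $H^p$ with $H^q$ by $\ps{f,g}=\int f\bar g\,dm$, so that $T_F^*=T_{\bar F}$. Written in terms of Taylor coefficients, this bracket also makes sense when one function is a polynomial and the other is holomorphic in $\D$. We put $P_-=I-P_+$, $f_r(z)=f(rz)$ and $K_v(z)=(1-\bar vz)^{-1}$. The Wiener algebra is denoted by $W$, and the space of polynomials of degree less than $d$ by $\mathcal P_d$. Derivatives on $\T$ are taken with respect to $z$. For continuous $F$,
\[
\sigma(T_F)=F(\T)\cup\{\lambda\notin F(\T):\wind_F(\lambda)\ne0\},
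\]
and for $\lambda\notin F(\T)$ the operator $T_F-\lambda$ is one-sided invertible of index $-\wind_F(\lambda)$; see \cite{BS}.

A weakly continuous semigroup is strongly continuous \cite[Th.~I.5.8]{EN}. In particular, an operator on $H^p$ is embeddable if and only if its adjoint is. The kernels of an embeddable operator and of its adjoint have dimension $0$ or $\infty$ \cite[Th.~V.1.7]{Ei}.

\subsection{Cauchy integrals and boundary values}\label{cauchy}
Let $\Sigma$ be a connected finite union of compact $C^1$ arcs, equipped with arc length. For $\alpha\in L^2(\Sigma)$, the integrals
\[
\int_{\Sigma\cap\{|\lambda-\mu|>\varepsilon\}}\frac{\alpha(\lambda)}{\lambda-\mu}\,|d\lambda|,\qquad \mu\in\Sigma,
\]
converge almost everywhere and in $L^2(\Sigma)$ as $\varepsilon\to0$, and the limit defines a bounded operator on $L^2(\Sigma)$ \cite{Ca,Da}.

We use two classical theorems on Jordan domains with rectifiable boundary; see \cite[Ch.~6]{Po}. A holomorphic function that is nontangentially bounded at almost every point of a boundary arc has finite nontangential limits almost everywhere on that arc. A meromorphic function with nontangential limit $0$ on a set of positive length vanishes identically (Privalov's uniqueness theorem). For maximal functions, and for Zygmund's theorem on the exponential integrability of conjugate functions, we refer to \cite{Ga}.

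\section{A factorization of $F-\lambda$ up to the curve}\label{S3}

In Sections~\ref{S3}--\ref{S5}, $F$ satisfies (D).

\subsection{Charts}
Fix $\lambda_0\in\C$. Since $F$ is locally injective, $\lambda_0$ has a finite number $n\ge0$ of preimages. Take small disjoint closed arcs $\T_1,\dots,\T_n$ centered at them, and call the $F(\T_j)$ the \emph{branches} through $\lambda_0$. Choose a direction $e\in\T$ tangent to no branch at $\lambda_0$. For $\lambda$ in a small disk $V$ centered at $\lambda_0$, the line $\lambda+e\mathbb R$ meets the $j$th branch at a single point $F(\xi_j)$, where $\xi_j=\xi_j(\lambda)\in\T_j$. Put
\[
w_j=w_j(\lambda)=\xi_j+\frac{\lambda-F(\xi_j)}{F'(\xi_j)}.
\]
We call $V$, with these data, a \emph{chart}. Implicit constants may depend on the chart, but not on $\lambda\in V$. The points $w_j$ stay close to $\T$ and far from each other, and transversality gives
\begin{equation}\label{transv}
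|z-w_j|\gtrsim|z-\xi_j|+|w_j-\xi_j|,\qquad z\in\T.
\end{equation}
The preimages of $\lambda$ are exactly those $w_j$ that lie on $\T$.

\begin{lemma}\label{factor}
If $V$ is small enough, there are an integer $\kappa$ and a continuous map $\lambda\mapsto\ell_\lambda$ from $V$ to $C(\T)$ such that
\begin{equation}\label{fact}
F(z)-\lambda=z^\kappa e^{\ell_\lambda(z)}\prod_{j=1}^n(z-w_j),\qquad z\in\T.
\end{equation}
The holomorphic functions $a_\lambda=\exp(-P_+\ell_\lambda)$ and $b_\lambda=\exp(-\overline{P_-\ell_\lambda})$, and their reciprocals, are bounded in $W$ uniformly in $\lambda$. For $0<\beta<1$ they satisfy $|a_\lambda'|+|b_\lambda'|\lesssim\rho_\lambda$ in $\D$, where
\[
\rho_\lambda(z)=(1-|z|)^{\beta-1}\Big(1+\sum_{j=1}^n\sum_{\delta}\frac{\omega(\delta)\,\delta}{(\delta+|z-\xi_j|)^{1+\beta}}\Big)
\]
and $\delta$ runs through $1,\frac12,\frac14,\dots$
\end{lemma}

\begin{proof}
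For $z\in\T_j$ put $t=|z-\xi_j|$ and $E(z)=F(z)-F(\xi_j)-F'(\xi_j)(z-\xi_j)$. Then $|E|\lesssim t\omega(t)$, $|E'|\le\omega(t)$, and
\begin{equation}\label{newton}
\frac{F(z)-\lambda}{z-w_j}=F'(\xi_j)+\frac{E(z)}{z-w_j}.
\end{equation}
By \eqref{transv}, the last term is $O(\omega(t))$ and its derivative is $O(\omega(t)/t)$. Thus $(F-\lambda)/\prod_j(z-w_j)$ is jointly continuous in $(\lambda,z)$. It has no zeros for $\lambda=\lambda_0$, which gives \eqref{fact} after shrinking $V$. Moreover,
\begin{equation}\label{ell}
|\ell_\lambda(z)-\ell_\lambda(\xi_j)|\lesssim\omega(t),\qquad |\ell_\lambda'(z)|\lesssim\omega(t)/t,\qquad z\in\T_j,
\end{equation}
and $\ell_\lambda'$ is uniformly bounded off the arcs $\T_j$.

Multiply $\ell_\lambda-\ell_\lambda(\xi_j)$ by a smooth dyadic partition of unity around $\xi_j$. This writes $\ell_\lambda$ as a function of bounded Lipschitz norm plus a sum $C\sum_{j,\delta}\omega(\delta)u_{j,\delta}$, where $u=u_{j,\delta}$ is supported in $\{|z-\xi_j|\le\delta\}$, $|u|\le1$ and $|u'|\le1/\delta$. Splitting the Fourier series at frequency $1/\delta$ gives $\|u\|_W\lesssim1$. Since $\sum_\delta\omega(\delta)<\infty$, the bounds in $W$ follow. Finally, the formulas
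\[
2\pi i\,(P_+u)'(z)=\int_\T\frac{u(\tau)\,d\tau}{(\tau-z)^2}=\int_\T\frac{u'(\tau)\,d\tau}{\tau-z}
\]
bound $|(P_+u)'(z)|$ by $C\delta|z-\xi_j|^{-2}$ if $|z-\xi_j|\ge2\delta$, and by $C\delta^{-1}\log\frac{4\delta}{1-|z|}$ otherwise. Both bounds are $\lesssim\delta(1-|z|)^{\beta-1}(\delta+|z-\xi_j|)^{-1-\beta}$. The Lipschitz term contributes $O((1-|z|)^{\beta-1})$ in the same way. This proves the estimate for $a_\lambda'$, and the argument applied to $\bar\ell_\lambda$ gives the one for $b_\lambda'$.
\end{proof}

A \emph{splitting} at $\lambda\in V$ is a partition $\{1,\dots,n\}=I\cup O$ with $|w_j|\le1$ for $j\in I$ and $|w_j|\ge1$ for $j\in O$. To it we attach the holomorphic functions
\begin{equation}\label{hk}
h=\frac{a_\lambda}{\prod_{j\in O}(z-w_j)},\qquad k=\frac{b_\lambda}{\prod_{j\in I}(1-\bar w_jz)}.
\end{equation}
Their reciprocals are outer functions in $W$, and \eqref{fact} becomes
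\begin{equation}\label{WH}
F-\lambda=z^{\kappa+\card I}\,h^{-1}\,\bar k^{-1}\quad\text{on }\T.
\end{equation}

\subsection{Eigenvectors}
Let $d_+(\lambda)$ be the winding number about $0$ of the continuous zero-free function $(F-\lambda)/\prod_{F(\xi)=\lambda}(z-\xi)$, and let $d_-(\lambda)=-d_+(\lambda)-\card F^{-1}(\lambda)$. In a chart,
\begin{equation}\label{dpm}
d_+(\lambda)=\kappa+\card\{j:|w_j|<1\},\qquad d_-(\lambda)=-\kappa-\card\{j:|w_j|\le1\}.
\end{equation}
The dimension formula below is due to Ahern and Clark; see \cite[Sec.~5.1]{FGOY}.

\begin{proposition}\label{kernels}
The kernels of $T_F-\lambda$ and of $(T_F-\lambda)^*$ have dimensions $\max(d_-(\lambda),0)$ and $\max(d_+(\lambda),0)$. For the splitting with $O=\{j:|w_j|>1\}$,
\[
\ker(T_F-\lambda)=h\,\mathcal P_{d_-(\lambda)}.
\]
The set $\Omega_F$ is the disjoint union of the open sets $\Omega_\pm=\{d_\pm>0\}$. The functions $d_\pm$ are unchanged by smooth orientation-preserving reparametrizations.
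\end{proposition}

\begin{proof}
For this splitting, \eqref{WH} gives $T_F-\lambda=T_{1/\bar k}T_{z^{-d_-(\lambda)}}T_{1/h}$. The last factor is invertible, and the first is injective because $1/k$ is outer. This identifies the kernel. The adjoint is treated in the same way, with $I=\{j:|w_j|<1\}$.

By \eqref{dpm} we have $d_\pm(\lambda)\ge d_\pm(\lambda_0)$ in a chart centered at $\lambda_0$, so $\Omega_\pm$ are open. They are disjoint since $d_++d_-\le0$. For the last assertion, note that $z\mapsto(\varphi(z)-\varphi(\xi))/(z-\xi)$ has winding number $0$, because $\varphi$ is isotopic to the identity.
\end{proof}

\subsection{Products of Hankel operators}
Fix $1<s<\min(p,q)$ and $1/s<\beta<1$. Let $N$ be the nontangential maximal operator for convex Stolz regions of a sufficiently large aperture, and let $M_su=(M|u|^s)^{1/s}$, where $M$ is the Hardy--Littlewood maximal operator. For $f\in H^s$ and $\lambda\in V$, put
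\[
f^\sharp(\lambda)=\|f\|_s+\sum_{j=1}^nM_s(Nf)(\xi_j(\lambda)).
\]
The following estimate is uniform up to and on the curve.

\begin{proposition}\label{hankel}
Let $h,k$ come from any splitting at $\lambda\in V$. For $1/2\le r<1$ and $f,g$ holomorphic near $\overline\D$,
\[
|\ps{P_-(\bar k_rf),P_-(\bar h_rg)}|\lesssim f^\sharp(\lambda)g^\sharp(\lambda),
\qquad |\ps{zg,h_r}|\lesssim g^\sharp(\lambda).
\]
\end{proposition}

\begin{proof}
We first show that, with $dA$ denoting area measure,
\begin{equation}\label{area}
\sup_{\zeta\in\D}\int_\D\frac{|f(z)|\rho_\lambda(z)}{|z-\zeta|}\,dA(z)\lesssim f^\sharp(\lambda).
\end{equation}
The disk $|z|\le1/2$ contributes $O(\|f\|_s)$. Elsewhere write $z=\varrho\tau$ and $\zeta=|\zeta|\tau_0$ with $\tau,\tau_0\in\T$. Then $|f(z)|\le Nf(\tau)$, $|z-\xi_j|\ge|\tau-\xi_j|/2$, and
\[
\int_{1/2}^1\frac{(1-\varrho)^{\beta-1}}{|\varrho\tau-\zeta|}\,d\varrho
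\lesssim\int_{1/2}^1\frac{(1-\varrho)^{\beta-1}\,d\varrho}{|\tau-\tau_0|+|\varrho-|\zeta||}\lesssim|\tau-\tau_0|^{\beta-1}.
\]
As $\beta>1/s$, H\"older's inequality gives
\[
\int_{|\tau-\xi_j|\le t}Nf(\tau)\,|\tau-\tau_0|^{\beta-1}\,dm(\tau)\lesssim t^\beta M_s(Nf)(\xi_j).
\]
Taking $t=2^l\delta$, $l\ge0$, we see that the term $(j,\delta)$ of $\rho_\lambda$ contributes at most $C\omega(\delta)\sum_l2^{-l}M_s(Nf)(\xi_j)$. The first term of $\rho_\lambda$ contributes $O(\|f\|_s)$. Summing proves \eqref{area}.

Put $v_j=rw_j$ for $j\in I$ and $v_j=r/\bar w_j$ for $j\in O$. These points of $\D$ are at mutual distances $\gtrsim1$. By \eqref{transv}, $v_j$ lies in the Stolz region at $\xi_j$, so
\begin{equation}\label{atoms}
|f(v_j)|\le f^\sharp(\lambda).
\end{equation}
On $\T$ we have $\bar k_r=\overline{b_\lambda(rz)}\prod_{j\in I}z/(z-v_j)$. The right side is defined in $\D$; let $\pi\mu$ be its distributional $\bar\partial$-derivative there. By Green's formula, $\int_\D z^lf\,d\mu$ is the Fourier coefficient of $\bar k_rf$ of index $-l-1$, for $l\ge0$. Since $\rho_\lambda(rz)\lesssim\rho_\lambda(z)$, Lemma~\ref{factor} yields
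\[
|\mu|\lesssim\sum_{i\in I}\delta_{v_i}+\Big(1+\sum_{i\in I}\frac1{|z-v_i|}\Big)\rho_\lambda\,dA,
\]
where $\delta_v$ is the unit mass at $v$. The function $\bar h_r$ has the same form up to a bounded constant factor. It gives a measure $\nu$ satisfying the same bound with $O$ in place of $I$. Now $\ps{zg,h_r}=\int g\,d\nu$, and the second estimate follows from \eqref{area} and \eqref{atoms}.

By Parseval's formula, Abel summation and the inequality $|1-z\bar\zeta|\ge|z-\zeta|$,
\[
|\ps{P_-(\bar k_rf),P_-(\bar h_rg)}|\lesssim\iint\frac{|f(z)||g(\zeta)|}{|z-\zeta|}\,d|\mu|(z)\,d|\nu|(\zeta).
\]
Let $i\in I$ and $j\in O$. A pair of atoms is handled by \eqref{atoms}. For an atom against an area term we also use \eqref{area} and
\[
\frac1{|z-v_i||z-v_j|}\lesssim\frac1{|z-v_i|}+\frac1{|z-v_j|}.
\]
For two area terms, the inequality $|z-v_i|+|z-\zeta|+|\zeta-v_j|\gtrsim1$ gives
\begin{multline*}
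\frac1{|z-v_i||z-\zeta||\zeta-v_j|}\\
\lesssim\frac1{|z-v_i||z-\zeta|}+\frac1{|z-\zeta||\zeta-v_j|}+\frac1{|z-v_i||\zeta-v_j|}.
\end{multline*}
Each kernel on the right is integrated by two applications of \eqref{area}, and so are the terms with fewer singular factors.
\end{proof}

\section{A functional calculus on slit disks}\label{S4}

In this section $0$ lies in the unbounded component $X$ of $\C\setminus\Omega_F$. Fix $r_0>\|F\|_\infty$.

\subsection{The cut}
\begin{lemma}\label{cut}
There is a Jordan arc $\gamma\subset X$ from $0$ to the circle $|\lambda|=r_0$, meeting this circle only at its end point, and contained in the union of $F(\T)$ and two segments.
\end{lemma}

\begin{proof}
Every component of $\C\setminus F(\T)$ is contained in $X$ or disjoint from it, and its boundary is connected because $F(\T)$ is connected. Suppose that $Y=X\cap F(\T)$ were the union of two disjoint nonempty closed sets $Y_1,Y_2$. Add to $Y_i$ the components contained in $X$ whose boundary lies in $Y_i$. This would split $X$ into two disjoint nonempty closed sets. Hence $Y$ is a continuum. It has finite length, so it is arcwise connected \cite[Lemma~3.12]{Fa}.

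Join $0$ to a nearest point of $F(\T)$ by a segment, and join a point of $F(\T)$ of largest modulus radially to the circle. Both segments lie in $X$, and it remains to connect them by an arc in $Y$.
\end{proof}

Let $\Gamma$ be the union of $\gamma$ and the positively oriented circle $|\lambda|=r_0$, and let $\Sigma=\Gamma\cup F(\T)$. Functions on $\Gamma$ are extended by $0$. For $\alpha\in L^2(\Gamma)$ put
\[
\mathcal C\alpha(\mu)=\frac1{2\pi i}\,\mathrm{p.v.}\!\int_\Gamma\frac{\alpha(\lambda)}{\lambda-\mu}\,d\lambda.
\]
The slit disk $\Delta=\{|\lambda|<r_0\}\setminus\gamma$ is simply connected, and its boundary has finite length. Extend $\Phi\in H^\infty(\Delta)$ by $0$ outside the disk. Let $\Phi_\pm$ be its boundary values from the left and from the right of $\Gamma$, and let $[\Phi]=\Phi_+-\Phi_-$. By the Cauchy and Plemelj formulas, $\mathcal C[\Phi]=\Phi$ off $\Gamma$ and $\mathcal C[\Phi]=(\Phi_++\Phi_-)/2$ almost everywhere on $\Gamma$. Therefore
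\begin{equation}\label{jumps}
\|\mathcal C[\Phi]\|_{L^\infty(\Sigma)}\le\|\Phi\|_\infty,\qquad[\Phi\Psi]=[\Phi]\,\mathcal C[\Psi]+[\Psi]\,\mathcal C[\Phi].
\end{equation}

\subsection{A substitute for the resolvent}
Cover $\Gamma$ by finitely many small charts, choosing the direction $e$ transversal to all arcs of $\Sigma$ through the center. Each $\xi_j$ is then bi-Lipschitz on each of these arcs. Assign to $\lambda\in\Gamma$ the first chart that contains it. The maximal theorems give
\begin{equation}\label{max}
\|f^\sharp\|_{L^u(\Gamma)}\lesssim\|f\|_u,\qquad f\in H^u,\quad s<u\le\infty.
\end{equation}

Since $\Gamma$ misses $\Omega_F$, formula \eqref{dpm} shows that every $\lambda\in\Gamma$ admits a splitting with $\card I=-\kappa$. Choose the first one in a fixed ordering of the partitions. Then $\Gamma$ is divided into finitely many Borel \emph{pieces}, on each of which the chart and the splitting are constant. Let $h_\lambda,k_\lambda$ be the functions \eqref{hk}, so that $F-\lambda=1/(h_\lambda\bar k_\lambda)$. Their Taylor coefficients are Borel functions of $\lambda$. They are uniformly bounded, by Lemma~\ref{factor} and partial fractions.

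If $f$ is a polynomial and $k$ is holomorphic in $\D$, then $T_{\bar k}f=\lim_{r\to1}P_+(\bar k_rf)$ is a polynomial. For polynomials $f,g$ we define holomorphic functions in $\D$ by
\[
R_\lambda f=h_\lambda T_{\bar k_\lambda}f,\qquad R_\lambda^*g=k_\lambda T_{\bar h_\lambda}g.
\]
We have $\ps{R_\lambda f,g}=\ps{T_{\bar k_\lambda}f,T_{\bar h_\lambda}g}=\ps{f,R_\lambda^*g}$, and this is a bounded function of $\lambda\in\Gamma$. For $\lambda\notin F(\T)$, $R_\lambda$ is the Wiener--Hopf formula for $(T_F-\lambda)^{-1}$. On the curve, $R_\lambda f$ need not belong to $H^1$. For $\alpha\in L^1(\Gamma)$ set
\[
A(\alpha)f=-\frac1{2\pi i}\int_\Gamma\alpha(\lambda)R_\lambda f\,d\lambda,
\]
and let $A(\alpha)^*g$ be the holomorphic function with $\ps{f,A(\alpha)^*g}=\ps{A(\alpha)f,g}$ for all polynomials $f$.

\begin{lemma}\label{bound}
For $\alpha\in L^2(\Gamma)$ and polynomials $f,g$,
\[
|\ps{A(\alpha)f,g}|\lesssim\int_\T\big(|(\mathcal C\alpha)\circ F|+|\alpha\circ F|\big)|fg|\,dm+\int_\Gamma|\alpha|f^\sharp g^\sharp\,|d\lambda|.
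\]
\end{lemma}

\begin{proof}
Fix $\lambda\in\Gamma$, drop it from the notation, and put $\chi=f\bar g$. Then
\[
\ps{R_\lambda f,g}=\lim_{r\to1}\Big(\int_\T h_r\bar k_r\chi\,dm-\ps{P_-(\bar k_rf),P_-(\bar h_rg)}\Big).
\]
Here $h_r\bar k_r=a_r\bar b_rQ_r$, where
\begin{equation}\label{Q}
Q_r=\prod_{j\in O}(rz-w_j)^{-1}\prod_{i\in I}(1-rw_i/z)^{-1}.
\end{equation}
The poles of $Q_r$ are simple and separated. By partial fractions, its Fourier coefficients stay bounded as $r\to1$. Since $a_r\bar b_r\to e^{-\ell_\lambda}$ in $W$, we may replace $a_r\bar b_r$ by $e^{-\ell_\lambda}$ in the limit. By \eqref{ell}, this function is Dini continuous at each $\xi_j$, so the Plemelj formula applies to each partial fraction. With Proposition~\ref{hankel} we obtain
\[
\ps{R_\lambda f,g}=\lim_{\varepsilon\to0}\int_{|F-\lambda|>\varepsilon}\frac{\chi\,dm}{F-\lambda}+\sum_{F(\xi)=\lambda}\pm\frac{\chi(\xi)}{2\xi F'(\xi)}+O\big(f^\sharp(\lambda)g^\sharp(\lambda)\big).
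\]
The signs depend on the splitting. The truncation gives the usual principal value, because the removed arcs are asymptotically symmetric about the zeros of $F-\lambda$.

Integrate against $-\alpha(\lambda)\,d\lambda/(2\pi i)$. The image of $\chi\,dm$ under $F$ has bounded density with respect to arc length. Hence Fubini's theorem and the $L^2$ convergence recalled in Section~\ref{cauchy} turn the first term into $\int_\T((\mathcal C\alpha)\circ F)\chi\,dm$. The change of variable $\lambda=F(\xi)$ bounds the contribution of the second term by $C\int_\T|\alpha\circ F||\chi|\,dm$.
\end{proof}

Together with \eqref{max}, the lemma gives
\begin{equation}\label{L2}
\|A(\alpha)f\|_2+\|A(\alpha)^*f\|_2\lesssim\|\alpha\|_{L^2(\Gamma)}\|f\|_\infty.
\end{equation}

\subsection{Multiplicativity}
\begin{lemma}\label{product}
For $\alpha_1,\alpha_2\in L^2(\Gamma)$ and polynomials $f,g$,
\[
\ps{A(\alpha_2)f,A(\alpha_1)^*g}=\ps{A(\alpha_1\mathcal C\alpha_2+\alpha_2\mathcal C\alpha_1)f,g}.
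\]
\end{lemma}

\begin{proof}
Both sides are continuous on $L^2(\Gamma)\times L^2(\Gamma)$, by \eqref{L2} and the boundedness of $\mathcal C$. By inner regularity, we may assume that $\alpha_1,\alpha_2$ are bounded and vanish outside a set $E$ that is a union of one compact subset of each piece.

For $\lambda,\mu\in E$, the points $w_i(\lambda)$, $i\in I(\lambda)$, are at distance at least some $c_E>0$ from the points $w_j(\mu)$, $j\in O(\mu)$. Otherwise compactness would give an equality $w_i(\lambda)=w_j(\mu)$. This point would lie on $\T$, and applying $F$ would give $\lambda=\mu$. Then $i=j$, which is absurd.

Let $u=R_\mu f$ and $v=R_\lambda^*g$. The product $u_r\bar v_r$ is a function bounded in $W$ times a rational function as in \eqref{Q}, formed with $O(\mu)$ and $I(\lambda)$. Its poles are separated for $r$ close to $1$, so
\begin{equation}\label{pseudo}
\Big|\int_\T\chi\,u_r\bar v_r\,dm\Big|\le C_{E,f,g}\|\chi\|_W,\qquad\chi\in W.
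\end{equation}
Write $\lambda-\mu=(F-\mu)-(F-\lambda)$. The functions $1/((h_\mu)_r\overline{(k_\mu)_r})$ tend to $F-\mu$ in $W$, and likewise for $\lambda$. By \eqref{pseudo},
\begin{align*}
(\lambda-\mu)\ps{u_r,v_r}&=\ps{(T_{\bar k_\mu}f)_r,(v/k_\mu)_r}-\ps{(u/h_\lambda)_r,(T_{\bar h_\lambda}g)_r}+o(1)\\
&\longrightarrow\ps{f,v}-\ps{u,g}=\ps{R_\lambda f,g}-\ps{R_\mu f,g}.
\end{align*}
The passage to the limit involves only finitely many Taylor coefficients. By \eqref{pseudo} with $\chi=1$, the convergence of $\ps{u_r,v_r}$ is bounded on $E\times E$ off the diagonal. Therefore
\[
\ps{A(\alpha_2)f,A(\alpha_1)^*g}=\frac1{(2\pi i)^2}\iint\alpha_1(\lambda)\alpha_2(\mu)\frac{\ps{R_\lambda f,g}-\ps{R_\mu f,g}}{\lambda-\mu}\,d\lambda\,d\mu,
\]
with a bounded integrand. Restrict the integral to $|\lambda-\mu|>\varepsilon$, separate the two terms, and let $\varepsilon\to0$. This gives the stated identity.
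\end{proof}

\begin{theorem}\label{calculus}
The formula $\Phi(T_F)=A([\Phi])$ defines a bounded homomorphism from $H^\infty(\Delta)$ into the bounded operators on $H^p$, which extends the polynomial calculus of $T_F$.
\end{theorem}

\begin{proof}
Lemma~\ref{bound}, \eqref{jumps} and \eqref{max} give
\[
|\ps{A([\Phi])f,g}|\lesssim\|\Phi\|_\infty\|f\|_p\|g\|_q,
\]
so $A([\Phi])$ extends boundedly to $H^p$. Multiplicativity follows from Lemma~\ref{product} and \eqref{jumps}. If $\Phi$ is a polynomial, then $[\Phi]$ vanishes on $\gamma$, and $A([\Phi])$ is the Riesz--Dunford integral over $|\lambda|=r_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A} and of \textup{(1)}$\Rightarrow$\textup{(2)} in Theorem~\ref{B}]
Fix a logarithm on $\Delta$, and put $\Phi_t(\lambda)=e^{t\log\lambda}$ for $t\ge0$. Then $|\Phi_t|\le r_0^t$. The operators $T_t=\Phi_t(T_F)$ form a locally bounded semigroup with $T_0=I$ and $T_1=T_F$. By dominated convergence, $t\mapsto\ps{T_tf,g}$ is continuous on $[0,\infty)$ for polynomials $f,g$. Thus the semigroup is weakly continuous, hence strongly continuous. The same applies to $F\circ\varphi$, which satisfies (D) and has $\Omega_{F\circ\varphi}=\Omega_F$. Theorem~\ref{A} follows because $\Omega_F$ is an open subset of $\sigma(T_F)$.
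\end{proof}

\section{Necessary conditions}\label{S5}

\subsection{A single symbol}
\begin{corollary}\label{single}
Let $F$ satisfy \textup{(D)} and let $1<p<\infty$.
\begin{enumerate}
\item If $\C\setminus\Omega_F$ is connected, then $T_F$ is embeddable if and only if it is injective and has dense range.
\item If $\C\setminus\intsp$ is connected and $F$ has at most one zero, then $T_F$ is embeddable if and only if $0\notin\intsp$.
\end{enumerate}
\end{corollary}

\begin{proof}
Sufficiency has just been proved. If $T_F$ is embeddable, then $0\notin\Omega_F$, because the kernels in Proposition~\ref{kernels} are finite-dimensional. This settles (1), and also (2) when $F$ has no zero. If $F$ has one zero, then $\kappa\in\{0,-1\}$ in a chart centered at $0$. By \eqref{dpm}, the winding number vanishes on one side of the branch, so $0\notin\intsp$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{B}}
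The implication (2)$\Rightarrow$(3) is trivial. Suppose that (1) fails. If $0\in\Omega_F$, no $T_{F\circ\varphi}$ is embeddable, for the reason just given. So let $0$ lie in a bounded component of $\C\setminus\Omega_F$. We shall find $\varphi$, arbitrarily close to the identity in $C^\infty$, such that $T_{F\circ\varphi}$ has no square root.

\smallskip\noindent\textbf{Step 1: a loop of eigenvalues.}
The point $0$ belongs to a compact, relatively open subset of $\C\setminus\Omega_F$. Surrounding this subset by a fine grid gives a cycle in $\Omega_F$ of index $1$ about $0$. Thus $\Omega_F$ contains a closed polygon $L$ with horizontal and vertical sides and odd index about $0$. Passing to $\bar F$ and $H^q$ if necessary, we assume that $L\subset\Omega_-$.

The integer-valued function $z\mapsto\card F^{-1}(F(z))$ is upper semicontinuous. Hence it is locally constant outside a closed nowhere dense set $Z\subset\T$. Near a point of $F(\T)\setminus F(Z)$, all branches have the same image. The critical values of $\Re F$ form a compact null set, and $\Re F$ is a local homeomorphism off its critical set. So these values, together with $\Re F(Z)$, form a meager subset of $\mathbb R$. The same holds for $\Im F$. After moving its sides slightly, we may therefore assume that $L$ meets $F(\T)$ in finitely many points, none of them in $F(Z)$.

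There is at least one such point. Otherwise $L$ would lie in a bounded component of $\C\setminus F(\T)$ contained in $\Omega_F$. This component is simply connected and omits $0$, so the index would vanish.

\smallskip\noindent\textbf{Step 2: the parametrization.}
Around the points of $L\cap F(\T)$ choose disjoint small rectangles $U\subset\Omega_-$. We arrange that $J=U\cap F(\T)$ is a $C^1$ arc which divides $U$ into two Jordan domains, its \emph{sides}, and that $F^{-1}(J)$ consists of $n$ disjoint arcs mapped bijectively onto $J$. Let $\xi_1,\dots,\xi_n:J\to\T$ be the inverse maps. The function $d_-$ has a constant value $d\ge1$ on $J$.

For a side $D$, let $\mathcal M(D)$ consist of the meromorphic functions in $D$ with finite nontangential limits almost everywhere on $J$. By Privalov's theorem it is a field. We claim that there is a diffeomorphism $\psi$, arbitrarily close to the identity, with the following property for each of the finitely many sides:
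\begin{itemize}
\item[$(*)$] no nonzero $\Pi\in\mathcal M(D)[X_1,\dots,X_n]$ of degree at most $d+2n$ satisfies $\Pi(\mu;\psi(\xi_1(\mu)),\dots,\psi(\xi_n(\mu)))=0$ for almost every $\mu\in J$.
\end{itemize}
Indeed, the polynomials of degree at most $d+2n$ form a vector space $\mathcal V_0$ of finite dimension $l$ over $\mathcal M(D)$. Reserve for $D$ closed subarcs $J_1,\dots,J_l$ of $J$, disjoint from each other and from those reserved for the other side. On $\xi_j(J_i)$, let $\psi$ be the rotation by a small angle $\theta_{ij}$, to be chosen successively in $i$. Let $\mathcal V_i$ be the subspace of those $\Pi$ for which the relation holds almost everywhere on $J_1\cup\dots\cup J_i$.

Suppose that $0\ne\Pi\in\mathcal V_{i-1}$. For almost every $\mu\in J_i$ the polynomial $\Pi(\mu;\cdot)$ is nonzero, so it vanishes only on a null subset of $\T^n$. By Fubini's theorem, almost every choice of $(\theta_{i1},\dots,\theta_{in})$ gives $\Pi\notin\mathcal V_i$. We thus reach $\mathcal V_l=\{0\}$ with arbitrarily small angles. Fixed cutoff functions extend the rotations to the required $\psi$.

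Take $\varphi=\psi^{-1}$ and rename $F\circ\varphi$ as $F$. Then $(*)$ holds with $\psi$ the identity.

\smallskip\noindent\textbf{Step 3: a square root on the eigenspaces.}
Suppose that $B^2=T_F$. Then $B$ commutes with $T_F$. For $\lambda\in\Omega_-$, let $h_\lambda$ now denote the function $h$ of Proposition~\ref{kernels}, normalized by $h_\lambda(0)=1$. By uniqueness of the Wiener--Hopf factorization it does not depend on the chart, and it is holomorphic in $\lambda$ off $F(\T)$. The formula
\[
B(h_\lambda P)=h_\lambda\,B(\lambda)P,\qquad P\in\mathcal P_{d_-(\lambda)},
\]
defines matrices $B(\lambda)$, holomorphic off $F(\T)$, with $B(\lambda)^2=\lambda$.

Fix a side $D$ and a chart centered at a point of $J$. Let $g\in H^q$. The second estimate of Proposition~\ref{hankel}, applied to dilates of $T_{\bar z}g$, gives
\[
|\ps{h_\lambda,g}|\lesssim|g(0)|+(T_{\bar z}g)^\sharp(\lambda).
\]
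The right side depends only on the projection of $\lambda$ to $J$ along $e$, and is an $L^q$ function of this projection. By the mean value inequality on disks, its Hardy--Littlewood maximal function controls the nontangential maximal function of $\ps{h_\lambda,g}$. Hence $\lambda\mapsto\ps{h_\lambda,g}$ belongs to $\mathcal M(D)$. The Taylor coefficients of $B(z^ih_\lambda)$ are functions of this form, and those of $1/h_\lambda$ extend continuously from $D$ to $J$. It follows that the entries of $B(\lambda)$ belong to $\mathcal M(D)$.

Let $O$ be the set of those $j$ for which $D$ lies to the right of the $j$th branch. These are the indices with $|w_j|>1$ in $D$, so $d_-=d+\card O$ in $D$. Put $Q_\lambda=\prod_{j\in O}(1-z/w_j(\lambda))$. As $\lambda\to\mu\in J$ within $D$, the functions $h_\lambda Q_\lambda=a_\lambda/a_\lambda(0)$ tend to $h_\mu$ in $H^p$, by Lemma~\ref{factor}. The continuity of $B$ gives
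\begin{equation}\label{glue}
B(\lambda)(Q_\lambda P)\longrightarrow Q_\mu\,B(\mu)P,\qquad P\in\mathcal P_d.
\end{equation}

\smallskip\noindent\textbf{Step 4: the matrices are scalar.}
The two sides have complementary sets $O$, so we may choose $D$ with $O\neq\varnothing$. For $i\in O$ and $P\in\mathcal P_d$, consider
\[
\Pi(\lambda;X)=\Big[B(\lambda)\Big(P\prod_{j\in O}(z-X_j)\Big)\Big](X_i).
\]
This polynomial in $X$ has coefficients in $\mathcal M(D)$ and degree at most $d+2n$. By \eqref{glue} it vanishes at $X=(\xi_j(\mu))_j$ for almost every $\mu\in J$. By $(*)$ it is zero.

Let $S$ be a polynomial of degree $d+\card O-1$ with simple roots. Any root of $S$ can be taken as $X_i$ and completed by other roots to a family $(X_j)_{j\in O}$. So $B(\lambda)S$ vanishes at every root of $S$, and is a multiple of $S$. These $S$ form an open set, and therefore $B(\lambda)$ is a scalar $c(\lambda)$ for $\lambda\in D$.

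The function $c$ extends to a branch of the square root on $U$, and \eqref{glue} gives $B(\mu)=c(\mu)$ on $J$. If the other side has a nonempty index set, the same argument applies to it and gives the same branch. If its index set is empty, \eqref{glue} shows that $B(\lambda)-c(\lambda)$ tends to $0$ on $J$ from that side, so it vanishes there too. Thus $B(\lambda)=c(\lambda)$ throughout $U$.

Every component of $\C\setminus F(\T)$ that meets $L$ contains one of the sides. By analytic continuation, $B(\lambda)$ is scalar in these components as well. We obtain a continuous square root of $\lambda$ along $L$, although $L$ has odd index about $0$. This contradiction proves Theorem~\ref{B}.\qed

\section{Sharpness of the hypotheses}\label{S6}

\subsection{A curve with lobes of both orientations}
Let
\[
G_0(\theta)=\sin2\theta+4i\sin\theta,\qquad F_0(e^{i\theta})=e^{G_0(\theta)}.
\]
The curve $G_0$ is a figure eight. Its upper lobe is positively oriented and equals $\{x+iy:0<y<4,\ |x|<\Lambda(y)\}$, where $\Lambda(y)=\frac y8\sqrt{16-y^2}$. The lower lobe is its mirror image and is negatively oriented. Put $\Lambda(y)=0$ for $y\ge4$. For $0\le y\le2\pi$, off the curve,
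\[
\wind_{F_0}(e^{x+iy})=\mathbf 1_{|x|<\Lambda(y)}-\mathbf 1_{|x|<\Lambda(2\pi-y)}.
\]
Since $y^2+(2\pi-y)^2>16$, we have $\Lambda(y)>\Lambda(2\pi-y)$ for $0<y<\pi$. So the winding number is $1$ on a connected open subset $U_+$ of the upper half-plane, $-1$ on a connected open subset $U_-$ of the lower half-plane, and $0$ elsewhere. The curve has three double points, $1$ and $-e^{\pm\Lambda(\pi)}$. They are transversal, they lie in $\overline U_+\cap\overline U_-$, and they are the only real points of the spectrum.

Thus $0$ lies in a bounded component of the resolvent set, while the real axis misses the interior of the spectrum. By Theorem~\ref{A}, $T_{F_0}$ is embeddable. We now destroy this property by a small $C^1$ perturbation.

\subsection{Proof of Theorem~\ref{C}(a)}
For $\theta_0=0$ and for $\theta_0=\arcsin(\pi/4)$, modify $G_0$ near $\theta_0$ by setting
\[
G(\theta_0+t)=G_0(\theta_0+t)+\varepsilon\chi(t)\int_0^{|t|}\omega(u)\,du.
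\]
Here $\chi$ is a smooth real cutoff with small support, equal to $1$ near $0$, and $\varepsilon>0$ is small. Put $F(e^{i\theta})=e^{G(\theta)}$. Then $F'$ has no zeros and has modulus of continuity $O(\omega)$. The perturbation is real, small in $C^1$, and vanishes at the preimages of the double points. Hence the above description of $U_\pm$ and of the double points holds for $F$ too. In particular $T_F$ is invertible, and $0$ lies in the unbounded component of $\C\setminus\intsp$.

Suppose that $B^2=T_F$ on $H^p$. For $\lambda\in U_-$, $B$ acts on the line $\ker(T_F-\lambda)$ as a scalar $c_-(\lambda)$. For $\lambda\in U_+$, $B^*$ acts on $\ker(T_F-\lambda)^*$ as a scalar $\overline{c_+(\lambda)}$. These lines vary continuously. So $c_-$ and $c_+$ are restrictions of continuous square roots on the closed lower and upper half-planes. They cannot agree both at $1$ and at $-e^{\Lambda(\pi)}$. We shall prove that $c_-(\lambda_0)=c_+(\lambda_0)$ at each of these two points $\lambda_0$, which gives a contradiction.

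\smallskip\noindent\textbf{Step 1: unbalanced factors.}
Let $\xi_2=e^{i\theta_0}$ be the perturbed preimage of $\lambda_0$, and $\xi_1$ the other one. Let $\Pi_j=\{\eta:\Re(\eta/(\xi_jF'(\xi_j)))>0\}$. The four sectors $(\pm\Pi_1)\cap(\pm\Pi_2)$ are nonempty. Fix $\eta$ in one of them and put, for $\delta\to0^+$,
\[
\lambda=\lambda_0+\delta\eta,\qquad w_j=\xi_j+\delta\eta/F'(\xi_j),\qquad z_j=(1-\delta)\xi_j.
\]
For small $\delta$ we have $|w_j|>1$ if $\eta\in\Pi_j$, and $|w_j|<1$ if $\eta\in-\Pi_j$. Formulas \eqref{transv} and \eqref{newton} hold for these $\xi_j,w_j$ and do not use the Dini condition. They give $F-\lambda=z^{-1}e^{\ell_\lambda}(z-w_1)(z-w_2)$, with $\ell_\lambda$ continuous and
\begin{equation}\label{close}
|\ell_\lambda(z)-\ell_{\lambda_0}(z)|\lesssim\delta+\frac{\delta\,\omega(t)}{t+\delta},\qquad t=\min_j|z-\xi_j|.
\end{equation}
The power of $z$ is $-1$ because the winding numbers near $\lambda_0$ are $-1,0,1$. In particular $\ell_\lambda\to\ell_{\lambda_0}$ uniformly. Define $a_\lambda,b_\lambda$ as in Lemma~\ref{factor}. By Zygmund's theorem they and their reciprocals lie in all $H^u$, $u<\infty$. We claim that
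\begin{equation}\label{unbalanced}
a_\lambda(z_1)/a_\lambda(z_2)\to0,\qquad b_\lambda(z_2)/b_\lambda(z_1)\to0.
\end{equation}

Since $-\log|a_\lambda b_\lambda|$ is the Poisson integral of $\Re\ell_\lambda$, the second limit follows from the first. By \eqref{close}, $P_+(\ell_\lambda-\ell_{\lambda_0})(z_j)=O(1)$, so we may replace $\ell_\lambda$ by $\ell=\ell_{\lambda_0}$. This function is smooth near $\xi_1$, whence $|a_{\lambda_0}(z_1)|\asymp1$. Near $\xi_2$,
\[
\ell(\xi_2e^{it})=\text{const}+\log\Big(1+\frac{\varepsilon\,\omega_1(t)}{G_0'(\theta_0)}\Big)+O(t),\qquad\omega_1(t)=\frac1t\int_0^{|t|}\omega(u)\,du.
\]
The function $\omega_1$ is odd, $\omega_1(t)\ge\omega(t)/2$ for $t>0$, and $\Im(1/G_0'(\theta_0))<0$. Consequently, for some $c>0$,
\begin{align*}
\log|a_{\lambda_0}(z_2)|&=-\frac1{2\pi}\int_\delta^1\Im\big(\ell(\xi_2e^{it})-\ell(\xi_2e^{-it})\big)\frac{dt}t+O(1)\\
&\ge c\int_\delta^1\omega(t)\frac{dt}t-O(1).
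\end{align*}
This tends to infinity, and \eqref{unbalanced} follows.

\smallskip\noindent\textbf{Step 2: slow variation.}
For $j=1,2$ we have
\begin{equation}\label{slow}
\|(a_\lambda/a_\lambda(z_j)-1)K_{z_j}\|_p=o(\|K_{z_j}\|_p),\qquad\|K_{z_j}\|_p\asymp\delta^{-1/q}.
\end{equation}
To see this, let $\phi(\zeta)=(\zeta+z_j)/(1+\bar z_j\zeta)$. Then $(a_\lambda\circ\phi)/a_\lambda(z_j)=e^{-Y}$, where $Y$ is the part of $\ell_\lambda\circ\phi$ with positive frequencies. As $\ell_\lambda\circ\phi$ tends boundedly almost everywhere to a constant, $Y\to0$ in $L^2$. For small $\delta$, $\ell_\lambda$ is a fixed trigonometric polynomial plus a function of arbitrarily small supremum norm. So Zygmund's theorem bounds $e^{-Y}$ in every $L^u$, $u<\infty$, and hence $e^{-Y}\to1$ in all these spaces. The substitution $z=\phi(\zeta)$ turns $|K_{z_j}|^p\,dm/\|K_{z_j}\|_p^p$ into a measure with density $\asymp|1+\bar z_j\zeta|^{p-2}$. This density is bounded in some $L^u$ with $u>1$, and H\"older's inequality gives \eqref{slow}. The same proof applies to $b_\lambda$, with $p$ and $q$ interchanged.

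\smallskip\noindent\textbf{Step 3: approximate eigenvectors.}
On $\T$, both $|z-w_j|^{-1}$ and $|1-\bar w_jz|^{-1}$ are comparable to $|K_{z_j}|$. The vectors
\[
x_\delta(\eta)=\frac{\delta^{1/q}}{z-w_2}\in H^p\quad(\eta\in\Pi_2),\qquad
y_\delta(\eta)=\frac{\delta^{1/p}}{1-\bar w_1z}\in H^q\quad(\eta\in-\Pi_1)
\]
have norms $\asymp1$, locally uniformly in $\eta$. If $\eta\in\Pi_1\cap\Pi_2$, then $\lambda\in U_-$, and $a_\lambda/((z-w_1)(z-w_2))$ spans $\ker(T_F-\lambda)$. By partial fractions, \eqref{unbalanced} and \eqref{slow}, a multiple of this vector equals $x_\delta(\eta)+o(1)$. Therefore
\begin{equation}\label{x}
\|(B-c_-(\lambda_0))x_\delta(\eta)\|_p\to0.
\end{equation}
The vectors in \eqref{x} are holomorphic in $\eta$. By Vitali's theorem, \eqref{x} holds for all $\eta\in\Pi_2$.

Similarly, for $\eta\in(-\Pi_1)\cap(-\Pi_2)$ the kernel of $(T_F-\lambda)^*$ is spanned by $b_\lambda/((1-\bar w_1z)(1-\bar w_2z))$, a multiple of which equals $y_\delta(\eta)+o(1)$. Vitali's theorem in the variable $\bar\eta$ gives
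\begin{equation}\label{y}
\|(B^*-\overline{c_+(\lambda_0)})y_\delta(\eta)\|_q\to0,\qquad\eta\in-\Pi_1.
\end{equation}

\smallskip\noindent\textbf{Step 4: comparison through the resolvent.}
Fix $\eta\in(-\Pi_1)\cap\Pi_2$. Then $R=(T_F-\lambda)^{-1}$ exists, and $F-\lambda=1/(h\bar k)$ with $h=a_\lambda/(z-w_2)$ and $k=b_\lambda/(1-\bar w_1z)$. Since $P_+(K_v/\bar k)=K_v/\overline{k(v)}$, we have $RK_v=\overline{k(v)}\,hK_v$. Likewise $R^*K_v=\overline{h(v)}\,kK_v$.

Take $f=\delta^{1/q}K_{w_1}$ and $g=\delta^{1/p}K_{1/\bar w_2}$, which are bounded in $H^p$ and $H^q$. As in Step~3, $Rf$ is a nonzero multiple of $x_\delta(\eta)+o(1)$, and $R^*g$ is a nonzero multiple of $y_\delta(\eta)+o(1)$. Moreover,
\[
|\ps{x_\delta(\eta),g}|=\frac\delta{|1/\bar w_2-w_2|}\asymp1,\qquad\ps{f,y_\delta(\eta)}=\frac\delta{1-|w_1|^2}\asymp1.
\]
Since $B$ commutes with $R$,
\[
\frac{\ps{BRf,g}}{\ps{Rf,g}}=\frac{\ps{f,B^*R^*g}}{\ps{f,R^*g}}.
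\]
The left side tends to $c_-(\lambda_0)$ by \eqref{x}, and the right side tends to $c_+(\lambda_0)$ by \eqref{y}. This is the required equality.\qed

\subsection{Proof of Theorem~\ref{C}(b)}
Let $L(z)=\log(1-z)$ be the principal branch, and consider the outer functions
\[
u=\exp(iL^2+5L),\qquad v=\exp(-L^2+5iL).
\]
Since $|u|=|1-z|^{5-2\Im L}$ and $|\Im L|<\pi/2$, we have in $\D$
\[
|1-z|^9\lesssim|u|\lesssim|1-z|,\qquad|v|\asymp\exp(-\log^2|1-z|).
\]
Put $F=\bar v/u$ on $\T\setminus\{1\}$ and $F(1)=0$. The function $F$ tends to $0$ at $1$ faster than any power of $|1-z|$, while each derivative of $\log F$ grows at most like a power of $1/|1-z|$. So $F\in C^\infty(\T)$. If $\log u=x+iy$, then $\log v=i\log u$ gives $F=e^{-(1+i)(x+y)}$. Thus $F(\T)$ is an arc of a logarithmic spiral ending at $0$. Its complement is connected, so $\sigma(T_F)=F(\T)$ has empty interior.

The function $u/(1-z)$ is bounded, and $Fu/(1-z)=-\bar z\,\overline{v/(1-z)}$ on $\T$. Hence $\ker T_F\ne\{0\}$. Conversely, let $f\in\ker T_F$, so that $Ff=\bar z\bar g$ with $g\in H^p$. Then $P=(1-z)^9f/u$ lies in $H^p$, and
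\[
P=-z^8\,\overline{(1-z)^9g/v}\quad\text{on }\T.
\]
As $v$ is outer, Smirnov's theorem gives $(1-z)^9g/v\in H^p$. So $P$ is a polynomial of degree at most $8$. We conclude that $1\le\dim\ker T_F\le9$, and $T_F$ is not embeddable.\qed

\end{document}
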